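\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Col}{\mathcal{C}}
\DeclareMathOperator{\cl}{cl}

\title{The ergodic decomposition theorem\\ beyond locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The theorem of Farrell and Varadarajan splits a Borel action of a locally compact Polish group into invariant Borel pieces, each carrying exactly one invariant probability measure. An example of Kolmogorov shows that this fails for the infinite symmetric group $S_\infty$. We prove that this example is the only obstruction in a class of Polish groups which contains all the locally compact, abelian and non-archimedean ones. For $G$ in this class, the theorem holds for all closed subgroups of $G$ if and only if none of them maps continuously onto $S_\infty$. When it holds,
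\begin{itemize}
 \item the quotient onto the invariant $\sigma$-algebra has a single Bayesian inverse that works for all invariant measures;
 \item ergodic measures are extremal, and each orbit carries at most one invariant probability measure.
\end{itemize}
The dichotomy does not extend to all Polish groups: we construct a group with a complete left-invariant metric, and an orbit of it carrying continuum many extremal invariant measures.
\end{abstract}

\tableofcontents

\section{Introduction}

For a Borel action of a locally compact Polish group, the ergodic decomposition theorem has a very strong form, due to Farrell~\cite{farrell} and Varadarajan~\cite{varadarajan}. The space splits into invariant Borel pieces, each piece carries exactly one invariant probability measure, and this one splitting decomposes all invariant measures. In particular, the ergodic component of a point depends only on its orbit.

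Moss and Perrone~\cite{moss-perrone} recast ergodic decomposition in Markov categories. They show that the space $X$, equipped with the $\sigma$-algebra of strictly invariant sets, is a colimit $X_\inv$ of the action. The components of an invariant measure are then obtained from a Bayesian inverse of the quotient map $X\to X_\inv$. Their argument assumes nothing about the acting group, and so it invites the following question. For which groups does $X_\inv$ really parametrize the ergodic components, as it does in the classical theorem?

Some restriction is needed. Kolmogorov observed (see~\cite{fomin,bufetov}) that the group $S_\infty$ of all permutations of $\N$ acts transitively on the binary sequences with infinitely many zeros and ones, and preserves every nondegenerate Bernoulli measure. Here $X_\inv$ is trivial, and the construction of~\cite{moss-perrone} returns each invariant measure as its own only component. Already in 1952 Oxtoby~\cite{oxtoby} described the theory for general groups as incomplete, noting that this example forces one to give up either the invariance or the disjointness of the pieces. Bufetov~\cite{bufetov} later proved that the example has no analogue for inductively compact groups, and the survey~\cite{grigorchuk-harpe} compares the two resulting notions of ergodicity. We know of no earlier criterion separating the groups for which the theorem holds from those for which it fails.

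In this work we give one. Say that a Polish group \emph{involves} $S_\infty$ if one of its closed subgroups maps continuously onto $S_\infty$. Kolmogorov's example pulls back to such a subgroup. Our main result, Theorem~\ref{main}, is a converse:
\begin{quote}
Let $G$ be a closed subgroup of $S_\infty$, or the isometry group of a locally compact separable metric space, or a Polish group with a two-sided invariant metric. The Farrell--Varadarajan theorem holds for all closed subgroups of $G$ if and only if $G$ does not involve $S_\infty$.
\end{quote}
These three classes are instances of one hypothesis, which we call admissibility. The second contains all locally compact Polish groups. The third contains all abelian ones, and none of its members involves $S_\infty$. The main difficulty lies in the first class. Some hypothesis on $G$ is necessary (Theorem~\ref{cli}), and we do not obtain a criterion for arbitrary Polish groups.

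The proof has to do without Haar measure. We record which conditional expectations have strictly invariant versions, and show that this information forms a closure operator. The key step applies the pointwise ergodic theorem to a Markov operator assembled from conditional expectations which are already known to be strict. If the closure operator is nontrivial, it has an amalgamation property from which we build a quotient isomorphic to $S_\infty$.

This last part adapts Allison's disjointifying closure operators~\cite{allison}, which characterize the closed subgroups of $S_\infty$ that involve $S_\infty$, and the colouring argument of Baldwin, Friedman, Koerwien and Laskowski~\cite{bfkl}. We need a version in which the amalgamating elements are close to the identity, so we give complete proofs. What is new is that ergodic averaging produces such an operator. For the related problem of realizing an almost everywhere defined action pointwise, see~\cite{mackey,kwiatkowska-solecki,hoareau-lemaitre}.

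\paragraph{Outline.}
Section~\ref{background} fixes the language and defines admissible groups. In Section~\ref{reduction} we reduce the problem to a statement about open subgroups. The closure operator is introduced in Section~\ref{closure}, and Sections~\ref{amalgamation} and~\ref{colourings} extract $S_\infty$ from it. The main theorem is stated and proved in Section~\ref{mainsec}. Appendix~\ref{limits} shows that its hypotheses cannot be dropped, and treats nilpotent groups.

\section{Background}\label{background}

\subsection{Polish groups and their actions}

Throughout, $G$ is a Polish group, a \emph{$G$-space} is a standard Borel space with a Borel action of $G$, and invariant measures are probability measures. \emph{Invariance of a set or a function is always strict}: it holds for every group element and at every point. As in~\cite{moss-perrone}, an invariant measure is \emph{ergodic} if it gives each invariant Borel set measure zero or one. It is \emph{extremal} if it is an extreme point of the set of invariant measures. Extremal measures are ergodic.

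A Polish group is \emph{non-archimedean} if its open subgroups form a neighbourhood base at the identity, or equivalently if it is isomorphic to a closed subgroup of $S_\infty$. It is \emph{TSI} if it has a compatible two-sided invariant metric, and \emph{CLI} if it has a compatible complete left-invariant metric. Locally compact groups and TSI groups are CLI. Closed subgroups and quotients of CLI groups are CLI, while $S_\infty$ is not~\cite[Section~2.2]{gao}. Hence no CLI group involves $S_\infty$.

We use the following theorem of Becker and Kechris.

\begin{theorem}[{\cite[Theorem~2.6.6]{becker-kechris}}]\label{bk}
Every $G$-space is isomorphic to an invariant Borel subset of a compact metrizable space on which $G$ acts continuously.
\end{theorem}

\subsection{Markov quotients and uniform decompositions}

For a Markov kernel $k$ we write $k_x$ for the measure assigned to the point $x$, and $k\circ p=\int k_x\,p(dx)$. Let $X_\inv$ be the set $X$ with the $\sigma$-algebra of invariant Borel sets, and let $r:X\to X_\inv$ be induced by the identity. This is the Markov quotient of~\cite{moss-perrone}. A kernel $s:X_\inv\to X$ is a \emph{Bayesian inverse} of $r$ for the measure $p$ if
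\[
 p(A\cap B)=\int_B s_x(A)\,p(dx)
\]
for all Borel $A$ and all invariant Borel $B$.

\begin{definition}
A \emph{uniform ergodic decomposition} of a $G$-space $X$ is a Markov kernel $e:X\to X$ such that
\begin{itemize}
 \item $e_{gx}=e_x$ for all $g\in G$ and all $x\in X$;
 \item every $e_x$ is an extremal invariant measure;
 \item $e\circ p=p$ for every invariant measure $p$.
\end{itemize}
The group $G$ has \emph{property (FV)} if every $G$-space with an invariant measure has a uniform ergodic decomposition.
\end{definition}

The Farrell--Varadarajan theorem says that locally compact Polish groups have (FV). We will use it only for countable groups.

\begin{proposition}\label{consequences}
Let $e$ be a uniform ergodic decomposition of $X$.
\begin{enumerate}
 \item The kernel $e$ descends to $X_\inv$, where it is a Bayesian inverse of $r$ for every invariant measure.
 \item Every ergodic measure $p$ is extremal, and is the only invariant measure concentrated on the invariant Borel set $\{x:e_x=p\}$.
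 \item Every invariant measure is a mixture of ergodic ones, and the distribution of the components is unique.
\end{enumerate}
\end{proposition}

\begin{proof}
Each function $x\mapsto e_x(A)$ is invariant and Borel, so $e$ descends. If $p$ and $B$ are invariant and $p(B)>0$, then $p(\,\cdot\mid B)$ is invariant, and hence fixed by $e$. This proves the first claim.

If $p$ is ergodic, each function $x\mapsto e_x(A)$ is $p$-almost surely equal to its integral $p(A)$. So $e_x=p$ almost surely, and $p$ is extremal. Any invariant $p'$ concentrated on $\{x:e_x=p\}$ satisfies $p'=e\circ p'=p$.

Finally, $p=e\circ p$ is a mixture of ergodic measures. If $p=k\circ q$ with all $k_y$ ergodic, the second claim gives $p\{x:e_x\in\mathcal E\}=q\{y:k_y\in\mathcal E\}$ for every Borel set $\mathcal E$ of measures.
\end{proof}

\subsection{Averaging operators}\label{averaging}

In this subsection, and in Sections~\ref{reduction}--\ref{colourings}, \emph{$X$ is a compact metrizable space with a continuous action of $G$ and at least one invariant measure}. We write ``a.e.'' for ``outside a Borel set which is null for every $G$-invariant measure''. Let $\B$ be the space of bounded Borel real functions modulo a.e.\ equality. A \emph{bounded limit} is the a.e.\ limit of a uniformly bounded sequence.

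Fix an invariant measure $p$ for a moment. A \emph{Markov operator} on $L^1(p)$ is a positive operator $Q$ preserving constants and integrals. By the Hopf--Dunford--Schwartz theorem~\cite{krengel}, for bounded $f$ the averages $\frac1n\sum_{k<n}Q^kf$ converge $p$-almost surely to the orthogonal projection of $f$ onto the $Q$-fixed vectors of $L^2(p)$. If $Q=\sum_{i\ge1}2^{-i}Q_i$ with all $Q_i$ Markov, then by strict convexity the fixed vectors of $Q$ are the common fixed vectors of the $Q_i$.

For a closed subgroup $W\le G$, choose a dense sequence $(\gamma_i)$ in $W$ and set
\begin{equation}\label{avg}
 Qf=\sum_{i\ge1}2^{-i}f\circ\gamma_i,\qquad
 E_Wf=\limsup_{n\to\infty}\frac1n\sum_{k<n}Q^kf .
\end{equation}
The representation of $G$ on $L^2(p)$ is continuous. So, for every invariant $p$ at once, $E_Wf$ is a version of the conditional expectation given by projecting onto the $W$-fixed vectors. Thus $E_W$ is a positive linear operator on $\B$ which does not depend on $(\gamma_i)$, and it has the following properties.
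\begin{itemize}
 \item[(E1)] $E_W$ preserves bounded limits.
 \item[(E2)] $E_VE_W=E_WE_V=E_W$ for $V\le W$, and $E_{g^{-1}Wg}(f\circ g)=(E_Wf)\circ g$ for $g\in G$.
 \item[(E3)] A subspace of $\B$ which is closed under bounded limits, and contains $f\circ g$ for all $g\in W$, contains $E_Wf$.
\end{itemize}

Let $\St(W)\subseteq\B$ consist of the classes that contain a $W$-invariant function. It is a subspace closed under bounded limits, as one sees by taking $\limsup$. We have $\St(W)\subseteq\St(V)$ for $V\le W$, and $\St(W)\circ g=\St(g^{-1}Wg)$. The problem is that $E_Wf$ need not lie in $\St(W)$. In Kolmogorov's example, the limiting frequency of ones is such a function.

\subsection{Admissible groups}

\begin{definition}
A \emph{chart} of $G$ is a triple $(O,N,\ell)$, where
\begin{itemize}
 \item $O$ is an open subgroup of $G$, and $N$ is a closed normal subgroup of $O$ such that $O/N$ is a Lie group (possibly discrete);
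 \item $\ell:N\to[0,\infty)$ is continuous and invariant under conjugation by $O$, with $\ell(1)=0$, $\ell(n^{-1})=\ell(n)$ and $\ell(nn')\le\ell(n)+\ell(n')$.
\end{itemize}
The group $G$ is \emph{admissible} if every identity neighbourhood contains the ball $\{n\in N:\ell(n)<1\}$ of some chart.
\end{definition}

\begin{example}\label{classes}
For the following groups, every closed subgroup is admissible.
\begin{enumerate}
 \item Non-archimedean groups. Take $N=O$ small and $\ell=0$.
 \item TSI groups, and in particular abelian groups. Take $N=O=G$, and let $\ell$ be a multiple of the distance to the identity.
 \item More generally, countable products of wreath products $H_i^\N\rtimes S_\infty$ with each $H_i$ TSI. Let $N=O$ fix finitely many indices, and let $\ell$ be a multiple of the sum of the lengths at these indices. Charts with $N=O$ restrict to closed subgroups.
 \item Isometry groups of locally compact separable metric spaces. This class contains the locally compact Polish groups, and is closed under passing to closed subgroups~\cite{gao-kechris}. By Kwiatkowska and Solecki~\cite{kwiatkowska-solecki}, each identity neighbourhood of such a group contains a closed subgroup $H$ with open normalizer $N(H)$ and with $G/H$ locally compact. By the Gleason--Yamabe theorem, some open subgroup of $N(H)/H$ has an arbitrarily small compact normal subgroup with Lie quotient. Let $O$ and $N$ be the preimages of these two subgroups, and let $\ell=0$.
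\end{enumerate}
\end{example}

\section{Ergodic decomposition for Polish groups}\label{body}

We want to show that $E_Gf\in\St(G)$ for all continuous $f$. Charts let us average strictly over a small open subgroup. The real work is to pass from that subgroup to $G$.

\subsection{Reduction to open subgroups}\label{reduction}

\begin{lemma}\label{up}
Let $V\le W$ be open subgroups. If $f\in\St(V)$ and $E_Wf=f$, then $f\in\St(W)$.
\end{lemma}

\begin{proof}
Take a $V$-invariant version of $f$. Then $f\circ w$ depends only on the coset $Vw$, and there are countably many cosets. So $\sup_{w\in W}f\circ w$ is Borel and $W$-invariant. It equals $f$ a.e., because each $f\circ w$ does.
\end{proof}

\begin{lemma}\label{equi}
Let $N\le H$ be closed subgroups, and let $\omega:H\to[0,\infty)$ tend to $0$ at the identity. Call a function $\varphi$ \emph{regular} if $|\varphi(gx)-\varphi(x)|\le\omega(g)$ for all $g\in H$ and $x\in X$. If $f$ is bounded and Borel, and $f\circ n$ is regular for all $n\in N$, then $E_Nf$ has a regular $N$-invariant version.
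\end{lemma}

\begin{proof}
Regularity survives countable convex combinations, suprema and $\limsup$. So the version $h$ of $E_Nf$ given by~\eqref{avg} is regular, and so are all $h\circ\gamma_i$ and $h'=\sup_ih\circ\gamma_i$. We have $h'=h$ a.e. By regularity, $n\mapsto h(nx)$ is continuous for each $x$. Hence $h'=\sup_{n\in N}h\circ n$, which is $N$-invariant.
\end{proof}

\begin{lemma}\label{local}
Let $G$ be admissible, $f\in C(X)$ and $\varepsilon>0$. There are an open subgroup $O$ and a Borel function $f'$ such that $|f-f'|\le\varepsilon$ everywhere and $E_Of'\in\St(O)$.
\end{lemma}

\begin{proof}
By compactness, $\{g:\|f\circ g-f\|_\infty<\varepsilon\}$ is an identity neighbourhood. Choose a chart $(O,N,\ell)$ whose ball lies in it. Put $K=2\|f\|_\infty$ and
\[
 f'(x)=\inf_{n\in N}\bigl(f(nx)+K\ell(n)\bigr).
\]
This function is upper semicontinuous, and $f-\varepsilon\le f'\le f$. It satisfies $|f'(nx)-f'(x)|\le K\ell(n)$ for $n\in N$. Since $\ell$ is conjugation invariant, the translates of $f'$ by $N$ satisfy the same bound. By Lemma~\ref{equi} with $H=N$, the class $E_Nf'$ has an $N$-invariant version $h$.

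Since $N$ is normal in $O$, the version $h_1$ of $E_Oh=E_Of'$ given by~\eqref{avg} is still $N$-invariant. So $(t,x)\mapsto h_1(tx)$ is a well-defined Borel function on $O/N\times X$. We finish with the classical argument for locally compact groups. Let $h_2(x)$ be the essential supremum of $t\mapsto h_1(tx)$ for Haar measure on $O/N$. Then $h_2$ is Borel, and it is $O$-invariant because right translations preserve Haar null sets. For each $t$ we have $h_1(tx)=h_1(x)$ a.e., so Fubini's theorem gives $h_2=h_1$ a.e.
\end{proof}

\begin{proposition}\label{reduce}
If $E_Gf\in\St(G)$ for all $f\in C(X)$, then $X$ has a uniform ergodic decomposition. When $G$ is admissible, it suffices that
\begin{equation}\label{goal}
 E_G\,\St(O)\subseteq\St(G)\quad\text{for every open subgroup }O .
\end{equation}
\end{proposition}

\begin{proof}
Let $(f_j)$ be dense in $C(X)$, and let $f_j^*$ be an invariant version of $E_Gf_j$. The map $\mu\mapsto(\int f_j\,d\mu)_j$ embeds the compact space of probability measures in $\R^\N$, and the extremal invariant measures form a nonempty $G_\delta$ subset. Let $X_0$ be the set of $x$ such that $(f_j^*(x))_j$ is the image of an extremal invariant measure, and call that measure $e_x$. The set $X_0$ is invariant and Borel. Outside $X_0$, let $e_x$ be a fixed extremal measure.

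It remains to check that $e\circ p=p$ for invariant $p$. Let $\Gamma\le G$ be a countable dense subgroup. By continuity, $\Gamma$ and $G$ have the same invariant measures. By the ergodic decomposition theorem for $\Gamma$, the conditional measures of $p$ over the $\Gamma$-invariant Borel sets are almost surely invariant and extremal. They integrate $f_j$ to $E_Gf_j$. So $p(X_0)=1$, and $\int f_j\,d(e\circ p)=\int f_j^*\,dp=\int f_j\,dp$ for all $j$.

Now let $G$ be admissible, and assume~\eqref{goal}. With $f'$ and $O$ as in Lemma~\ref{local}, we get $E_Gf'=E_GE_Of'\in\St(G)$. As $\varepsilon\to0$, these functions converge boundedly to $E_Gf$.
\end{proof}

\subsection{A closure operator}\label{closure}

The next lemma is the main source of strictly invariant versions. Its point is that we need control over only a generating set of translates.

\begin{lemma}\label{generation}
Let $A$ be an open subgroup. Let $T\subseteq G$ be a set such that $E_A(f\circ g)\in\St(A)$ for all $f\in\St(A)$ and $g\in T$. If $W$ is the subgroup generated by $A$ and $T$, then $E_W\St(A)\subseteq\St(W)$.
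\end{lemma}

\begin{proof}
Since $A$ has countable index, $W$ is generated by $A$ and a sequence $(g_i)$ in $T\cup\{1\}$. Define
\[
 Qf=\sum_{i\ge1}2^{-i}E_A(f\circ g_i).
\]
Then $Q$ maps $\St(A)$ to itself, and it induces a Markov operator for every invariant $p$.

A vector $h\in L^2(p)$ is fixed by $Q$ if and only if $E_A(h\circ g_i)=h$ for all $i$. In that case $h$ is $A$-fixed. Moreover the orthogonal projection $E_A$ preserves the norm of $h\circ g_i$, so $h\circ g_i=h$. Thus the $Q$-fixed vectors are exactly the $W$-fixed vectors.

It follows that $E_Wf$ is the bounded limit of $\frac1n\sum_{k<n}Q^kf$. For $f\in\St(A)$ this limit lies in $\St(A)$, and hence in $\St(W)$ by Lemma~\ref{up}.
\end{proof}

It is convenient to view open subgroups as stabilizers. A \emph{site} is a left coset of an open subgroup. The group $G$ acts on sites by left multiplication, with countable orbits and open stabilizers $G_a$. For a finite set $F$ of sites, let $G_F$ be its pointwise stabilizer, so that $G_\emptyset=G$. We abbreviate $C\cup D$ to $CD$, and $C\cup\{a\}$ to $Ca$.

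\begin{definition}
For a finite set $F$ of sites, $\cl(F)$ is the set of sites $a$ such that
\[
 E_W\,\St(G_a\cap W)\subseteq\St(W)\quad\text{for every open subgroup }W\le G_F .
\]
\end{definition}

If every site lies in $\cl(\emptyset)$, then~\eqref{goal} holds.

\begin{lemma}\label{cl}
We have $F\subseteq\cl(F)\subseteq\cl(F')$ for $F\subseteq F'$, and $g\cl(F)=\cl(gF)$ for $g\in G$. If $B\subseteq\cl(F)$ is finite, then $\cl(FB)=\cl(F)$.
\end{lemma}

\begin{proof}
The first sentence follows from the definition and (E2). For the second we may assume $B=\{b\}$. Let $a\in\cl(Fb)$, let $W\le G_F$ be open, and let $f\in\St(G_a\cap W)$. Put $W'=G_b\cap W$. Then $E_{W'}f\in\St(W')$, since $a\in\cl(Fb)$. So $E_Wf=E_WE_{W'}f\in\St(W)$, since $b\in\cl(F)$.
\end{proof}

\begin{lemma}\label{move}
Let $C$ and $D$ be finite sets of sites. If $a\notin\cl(C)$, then $ha\notin\cl(CD)$ for some $h\in G_C$.
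\end{lemma}

\begin{proof}
Suppose that $G_Ca\subseteq\cl(CD)$. Let $W\le G_C$ be open, let $f\in\St(G_a\cap W)$, and put $W'=W\cap G_D$. For $g\in W$ we have $f\circ g\in\St(G_{g^{-1}a}\cap W')$, so $E_{W'}(f\circ g)\in\St(W')$. By (E1) and (E3) we get $E_Wf=E_{W'}E_Wf\in\St(W')$. Lemma~\ref{up} gives $E_Wf\in\St(W)$. Hence $a\in\cl(C)$.
\end{proof}

\subsection{Amalgamation by small elements}\label{amalgamation}

Fix a chart $(O,N,\ell)$. For a finite set $C$ of sites with $G_C\le O$, and for $\varepsilon>0$, put
\[
 V_\varepsilon(C)=\{n\in N\cap G_C:\ell(n)<\varepsilon\}.
\]
This set is symmetric, and invariant under conjugation by $G_C$.

\begin{lemma}\label{escape}
Let $G_C\le O$, let $D$ be finite, and let $a\notin\cl(C)$. There is $v\in V_\varepsilon(C)$ such that, writing $a'=va$, we have
\[
 a'\notin\cl(CD)\qquad\text{and}\qquad a\notin\cl(Ca').
\]
\end{lemma}

\begin{proof}
Write $V=V_\varepsilon(C)$. We first claim that some $v\in V$ satisfies both $va\notin\cl(Ca)$ and $v^{-1}a\notin\cl(Ca)$. Suppose not. We show that $a\in\cl(C)$.

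Let $W\le G_C$ be open, and put
\[
 A=G_a\cap W,\qquad T=\{g\in V\cap W:g^{-1}a\in\cl(Ca)\}.
\]
For $f\in\St(A)$ and $g\in T$ we have $f\circ g\in\St(G_{g^{-1}a}\cap A)$. Since $A\le G_{Ca}$, this gives $E_A(f\circ g)\in\St(A)$. By our supposition $T\cup T^{-1}=V\cap W$. Let $N_1$ be the subgroup generated by this set. It is normal in $W$, and it is open, hence closed, in $N\cap W$. Lemma~\ref{generation} now gives
\[
 E_{W_1}\St(A)\subseteq\St(W_1),\qquad\text{where }W_1=N_1A .
\]

The quotient of $W/N_1$ by the discrete normal subgroup $(N\cap W)/N_1$ is $W/(N\cap W)$, an open subgroup of the Lie group $O/N$. So $W/N_1$ is locally connected, and its identity component is open. The preimage $W_0$ of this component is an open normal subgroup of $W$. The image of $A$ in $W/N_1$ is an open subgroup, so it contains the identity component. Thus $W_0\le W_1$.

For $f\in\St(A)$ we therefore have $E_{W_1}f\in\St(W_0)$. By normality, $\St(W_0)$ is stable under translation by $W$. So (E3) gives $E_Wf=E_WE_{W_1}f\in\St(W_0)$, and Lemma~\ref{up} gives $E_Wf\in\St(W)$. Hence $a\in\cl(C)$, a contradiction. This proves the claim.

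Take $v$ as in the claim. By Lemma~\ref{move}, applied over $Ca$, there is $h\in G_{Ca}$ with $hva\notin\cl(CD)$. The element $hvh^{-1}$ lies in $V$ and sends $a$ to $a'=hva$. Applying $hv$ to the relation $v^{-1}a\notin\cl(Ca)$ gives $a\notin\cl(Ca')$.
\end{proof}

Following~\cite{allison}, for finite sets of sites we write $A\perp_CB$ if
\[
 A\cap\cl(CB)\subseteq\cl(C)\qquad\text{and}\qquad B\cap\cl(CA)\subseteq\cl(C).
\]

\begin{proposition}\label{amalg}
Let $A$, $B$ and $C$ be finite sets of sites with $G_C\le O$, and let $\varepsilon>0$. Then $vA\perp_CB$ for some $v\in V_\varepsilon(C)$.
\end{proposition}

\begin{proof}
We use induction on $|A|+|B|$, for all $C$ and $\varepsilon$ at once. By Lemma~\ref{cl}, we can discard from $A$ and $B$ the sites lying in $\cl(C)$. If either set is then empty, take $v=1$.

Suppose that $A=\{a\}$ and $B=\{b\}$. Lemma~\ref{escape} gives $u\in V_{\varepsilon/2}(C)$ with $ub\notin\cl(Ca)$. So $a_1=u^{-1}a$ satisfies $b\notin\cl(Ca_1)$. If $a_1\notin\cl(Cb)$, we are done. Otherwise, use Lemma~\ref{escape} again to move $a_1$, by an element of $V_{\varepsilon/2}(C)$, to a site $a_2$ with $a_2\notin\cl(Cb)$ and $a_1\notin\cl(Ca_2)$. Then $b\notin\cl(Ca_2)$, for otherwise $a_1\in\cl(Cb)\subseteq\cl(Ca_2)$. So $\{a_2\}\perp_C\{b\}$.

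In the remaining case we may assume $|B|\ge2$, since $vA\perp_CB$ is equivalent to $v^{-1}B\perp_CA$. The relation $b'\in\cl(Cb)$ is a preorder on $B$. Choose a minimal element $b$, so that
\begin{equation}\label{minimal}
 b'\in B\cap\cl(Cb)\quad\Longrightarrow\quad b\in\cl(Cb').
\end{equation}
By induction there is $v_1\in V_{\varepsilon/2}(C)$ with $v_1A\perp_C\{b\}$. By induction over $Cb$, where $b$ can be discarded from $B$, there is $v_2\in V_{\varepsilon/2}(Cb)$ such that $A'=v_2v_1A$ satisfies $A'\perp_{Cb}B$. Since $v_2$ fixes $Cb$, we still have $A'\perp_C\{b\}$.

A site of $A'\cap\cl(CB)$ lies in $\cl(Cb)$, and hence in $\cl(C)$. A site $b'\in B\cap\cl(CA')$ would also lie in $\cl(Cb)$. Then~\eqref{minimal} would give $b\in\cl(Cb')\subseteq\cl(CA')$, and so $b\in\cl(C)$, which we have excluded. Thus $A'\perp_CB$, and $v=v_2v_1$ works.
\end{proof}

\subsection{Generic colourings}\label{colourings}

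The idea is now to colour the sites generically with infinitely many colours. Amalgamation makes any two generic colourings isomorphic, so that every permutation of the colours is realized by an element of $G$.

\begin{proposition}\label{involve}
If $G$ is admissible and some site $a_*$ lies outside $\cl(\emptyset)$, then $G$ involves $S_\infty$.
\end{proposition}

\begin{proof}
Let $(U_k)$ be a base of open identity neighbourhoods, and let $(O_k,N_k,\ell_k)$ be a chart whose ball lies in $U_k$. Write $o_k$ for the site $O_k$. Let $M$ be the union of the orbits of $a_*$ and of the sites $o_k$. This is a countable set, on which $G$ acts continuously. For the rest of the proof, closures are intersected with $M$.

\emph{The space of colourings.} A \emph{colouring} is a map $c:M\to\N\cup\{*\}$, where $*$ means ``blank''. A finite set $F\subseteq M$ is \emph{strong} for $c$ if $c$ is blank on $\cl(F)\setminus F$. Let $\Col$ be the set of colourings for which $\emptyset$ is strong and every finite set lies in a strong one.

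For each $F$, being strong is a closed condition in the product topology. Making these countably many closed sets open gives a Polish topology~\cite[Section~13]{kechris}, in which $\Col$ is a $G_\delta$ set. A base of $\Col$ is given by the sets
\[
 [F,\chi]=\{c\in\Col: c|_F=\chi\text{ and $F$ is strong for }c\},
\]
where $\chi:F\to\N\cup\{*\}$ is blank on $F\cap\cl(\emptyset)$. Here $F$ can be required to contain any given finite set. Each $[F,\chi]$ is nonempty, since it contains the extension of $\chi$ by blanks. The action $g\cdot c=c\circ g^{-1}$ permutes the basic sets, and $G_F$ preserves $[F,\chi]$. So the action of $G$ on $\Col$ is continuous.

\emph{Local transitivity.} Let $(O,N,\ell)$ be a chart, let $G_C\le O$, and let $P_1,P_2$ be nonempty open subsets of $[C,\chi]$. We claim that
\begin{equation}\label{transitive}
 vP_1\cap P_2\neq\emptyset\quad\text{for some }v\in V_1(C).
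\end{equation}
We may assume that $P_1=[A,\alpha]$ and $P_2=[B,\beta]$ with $C\subseteq A\cap B$. Both $\alpha$ and $\beta$ then extend $\chi$, and are blank at their points of $\cl(C)\setminus C$. By Proposition~\ref{amalg}, choose $v\in V_1(C)$ with $vA\perp_CB$. Define $c$ to be $\alpha\circ v^{-1}$ on $vA$, to be $\beta$ on $B$, and to be blank elsewhere. This is consistent, because $vA\cap B\subseteq\cl(C)$ and $v$ fixes $C$ pointwise and preserves $\cl(C)$.

The set $B$ is strong for $c$. Indeed, a point of $\cl(B)\setminus B$ is either outside $vA$, or lies in $vA\cap\cl(B)\subseteq\cl(C)$ and not in $C$. In both cases it is blank. In the same way $vA$ is strong for $c$. Hence $c\in vP_1\cap P_2$.

\emph{A comeagre orbit.} We follow the argument for Rosendal's criterion, see~\cite{bmt}. Applied to $C=\emptyset$ and the chart $(G,G,0)$, the claim shows that the action on $\Col$ is topologically transitive. Now suppose that $o_k\in C$, and let $P\subseteq[C,\chi]$ be a basic set. By~\eqref{transitive}, the open set $U_k^{-1}P$ meets $[C,\chi]$ in a dense subset. There are countably many such $k,C,\chi,P$, and for each $k$ the sets $[C,\chi]$ with $o_k\in C$ cover $\Col$. So for comeagre many $c$, every set $U_kc$ is dense in some nonempty open set.

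The orbit of such a $c$ is not meagre. Otherwise, by the Baire category theorem in $G$, some closed nowhere dense subset of $\Col$ would contain a set $gU_kc$. The orbit is analytic, so it has the Baire property. By topological transitivity it is comeagre.

\emph{Permuting the colours.} By Lemma~\ref{move}, no set $\cl(F)$ is all of $M$. Giving the colour $j$ to a point outside $\cl(F)$ shows that the colourings which use $j$ form a dense open set. So the comeagre orbit contains a colouring $c$ which uses every colour.

Each permutation $\sigma$ of $\N$, extended by $\sigma(*)=*$, gives a homeomorphism $c'\mapsto\sigma\circ c'$ of $\Col$ commuting with $G$. This homeomorphism must preserve the unique comeagre orbit. Hence $\sigma\circ c=c\circ g$ for some $g\in G$.

Let $H$ be the group of elements of $G$ which preserve the blank set of $c$ and permute its colour classes. It is closed, and its action on the colours is a continuous homomorphism $H\to S_\infty$. We have just shown that this homomorphism is onto.
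\end{proof}

\subsection{Main statement}\label{mainsec}

\begin{theorem}[ergodic decomposition dichotomy]\label{main}
Every admissible Polish group which does not involve $S_\infty$ has property (FV).

Moreover, let $G$ be a Polish group all of whose closed subgroups are admissible, such as any group in Example~\ref{classes}. The following are equivalent, where $H$ ranges over the closed subgroups of $G$.
\begin{enumerate}
 \item $G$ does not involve $S_\infty$.
 \item Every $H$ has property (FV).
 \item For every $H$-space $X$ with an invariant measure, one kernel $X_\inv\to X$ is a Bayesian inverse of $r$ for all invariant measures.
 \item On every $H$-space, every ergodic measure is extremal.
 \item Every transitive $H$-space has at most one invariant measure.
\end{enumerate}
\end{theorem}

By Proposition~\ref{consequences}, in the positive case the ergodic decomposition is also unique. Here are some instances.

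\begin{corollary}
The following Polish groups have property (FV):
\begin{itemize}
 \item all TSI groups, and in particular all abelian groups;
 \item all non-archimedean groups, and all isometry groups of locally compact separable metric spaces, that are CLI or satisfy a nontrivial group law;
 \item the automorphism group of Knight's model, which is not CLI.
\end{itemize}
\end{corollary}

Indeed, none of these groups involves $S_\infty$. For groups with a law this holds because $S_\infty$ contains a nonabelian free group. For Knight's model, see~\cite{allison}.

\begin{corollary}
Let $\mathcal M$ be a countable structure whose automorphism group does not involve $S_\infty$. Then each isomorphism class of expansions of $\mathcal M$, in a countable language, carries at most one $\mathrm{Aut}(\mathcal M)$-invariant probability measure.
\end{corollary}

For a pure set the conclusion fails, since the Erd\H{o}s--R\'enyi graphs of all densities in $(0,1)$ are almost surely isomorphic.

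The proof of the theorem is now a matter of looking at $\cl(\emptyset)$. If it contains every site, all averages are strict. If it misses one, we find $S_\infty$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be admissible and not involve $S_\infty$. Let $Y$ be a $G$-space with an invariant measure. By Theorem~\ref{bk}, we can regard $Y$ as an invariant Borel subset of a compact metrizable space $X$ with a continuous action. By Proposition~\ref{involve}, every site lies in $\cl(\emptyset)$. So~\eqref{goal} holds, and Proposition~\ref{reduce} gives a uniform ergodic decomposition $e$ of $X$.

The set $Y_0=\{y\in Y:e_y(Y)=1\}$ is invariant and Borel. It has full measure for every invariant $p$ on $Y$, because $e\circ p=p$. Keep $e$ on $Y_0$, and on $Y\setminus Y_0$ replace it by one fixed value taken on $Y_0$. This gives a uniform ergodic decomposition of $Y$.

We turn to the equivalences. If $G$ does not involve $S_\infty$, neither does any $H$, so (1) implies (2). By Proposition~\ref{consequences}, (2) implies (3) and (4).

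On a transitive $H$-space the invariant $\sigma$-algebra is trivial. A Bayesian inverse for $p$ is then constant with value $p$, so (3) implies (5). Also, every invariant measure on such a space is ergodic. Under (4) the average of any two invariant measures is therefore extremal, so (4) implies (5).

Finally, suppose that some $H$ maps continuously onto $S_\infty$. Then $H$ acts transitively on the binary sequences with infinitely many zeros and ones, and preserves all nondegenerate Bernoulli measures. So (5) implies (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{allison} S.~Allison. Classification strength of Polish groups: involving $S_\infty$. arXiv:2304.00139.

\bibitem{bfkl} J.~Baldwin, S.-D.~Friedman, M.~Koerwien and M.~Laskowski. Three red herrings around Vaught's conjecture. \emph{Trans. Amer. Math. Soc.} 368, 2016.

\bibitem{becker-kechris} H.~Becker and A.~S.~Kechris. \emph{The Descriptive Set Theory of Polish Group Actions}. Cambridge University Press, 1996.

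\bibitem{bmt} I.~Ben~Yaacov, J.~Melleray and T.~Tsankov. Metrizable universal minimal flows of Polish groups have a comeagre orbit. \emph{Geom. Funct. Anal.} 27, 2017.

\bibitem{bufetov} A.~I.~Bufetov. Ergodic decomposition for measures quasi-invariant under Borel actions of inductively compact groups. arXiv:1105.0664.

\bibitem{farrell} R.~H.~Farrell. Representation of invariant measures. \emph{Illinois J. Math.} 6, 1962.

\bibitem{fomin} S.~V.~Fomin. On measures invariant under certain groups of transformations. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 14, 1950.

\bibitem{gao} S.~Gao. \emph{Invariant Descriptive Set Theory}. CRC Press, 2009.

\bibitem{gao-kechris} S.~Gao and A.~S.~Kechris. On the classification of Polish metric spaces up to isometry. \emph{Mem. Amer. Math. Soc.} 161, 2003.

\bibitem{grigorchuk-harpe} R.~Grigorchuk and P.~de~la~Harpe. Amenability and ergodic properties of topological groups: from Bogolyubov onwards. arXiv:1404.7030.

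\bibitem{hoareau-lemaitre} F.~Hoareau and F.~Le~Ma\^itre. Spatial models for boolean actions in the infinite measure-preserving setup. arXiv:2406.02401.

\bibitem{kechris} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{krengel} U.~Krengel. \emph{Ergodic Theorems}. De Gruyter, 1985.

\bibitem{kwiatkowska-solecki} A.~Kwiatkowska and S.~Solecki. Spatial models of Boolean actions and groups of isometries. \emph{Ergodic Theory Dynam. Systems} 31, 2011.

\bibitem{mackey} G.~W.~Mackey. Point realizations of transformation groups. \emph{Illinois J. Math.} 6, 1962.

\bibitem{moss-perrone} S.~Moss and P.~Perrone. A category-theoretic proof of the ergodic decomposition theorem. \emph{Ergodic Theory Dynam. Systems} 43, 2023.

\bibitem{obata} N.~Obata. Density of natural numbers and the L\'evy group. \emph{J. Number Theory} 30, 1988.

\bibitem{oxtoby} J.~C.~Oxtoby. Ergodic sets. \emph{Bull. Amer. Math. Soc.} 58, 1952.

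\bibitem{varadarajan} V.~S.~Varadarajan. Groups of automorphisms of Borel spaces. \emph{Trans. Amer. Math. Soc.} 109, 1963.

\end{thebibliography}

\appendix

\section{The limits of the dichotomy}\label{limits}

We first show that admissibility cannot be dropped. The following group is a variant of the L\'evy group of density-preserving permutations~\cite{obata}. Its elements are allowed just enough displacement to change densities.

\begin{theorem}\label{cli}
There is a CLI Polish group with a continuous action on $\{0,1\}^\N$ in which a single orbit carries continuum many extremal invariant measures. In particular, this group fails (FV) and does not involve $S_\infty$.
\end{theorem}

\begin{proof}
Let $\N=\{1,2,\dots\}$ and $\rho(n)=\log\log(n+2)$. Let $G$ be the group of permutations $g$ of $\N$ such that $\rho(gn)-\rho(n)\to0$. Put
\[
 \|g\|=\sup_n|\rho(gn)-\rho(n)|,\qquad
 d(g,h)=\|g^{-1}h\|=\sup_n|\rho(g^{-1}n)-\rho(h^{-1}n)| .
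\]
The metric $d$ is left-invariant. It is separable, because $g\mapsto\rho\circ g^{-1}-\rho$ is an isometric embedding into $c_0$. The set $\rho(\N)$ is closed and discrete, so any given finite set is fixed pointwise by all $g$ with $\|g\|$ small enough.

To see that $d$ gives a group topology, it suffices to check that conjugation by a fixed $h$ is continuous at the identity. Given $\delta>0$, choose a finite set $F$ outside which $|\rho(hn)-\rho(n)|<\delta$. If $\|g\|$ is small, then $g$ fixes $F$ pointwise and preserves its complement. So
\[
 \|hgh^{-1}\|=\sup_n|\rho(hgn)-\rho(hn)|\le\|g\|+2\delta .
\]

Next, let $(g_k)$ be Cauchy. For each $n$ the sequence $g_k^{-1}n$ is eventually constant, say equal to $u(n)$. The map $u$ is injective, and $\rho\circ g_k^{-1}-\rho$ converges in $c_0$ to $\rho\circ u-\rho$. The norms $\|g_k\|$ are bounded, so for each $m$ the sequence $g_km$ is bounded. It takes some value $n$ infinitely often, and then $u(n)=m$. Thus $u\in G$ and $g_k\to u^{-1}$. So $G$ is a CLI Polish group.

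The inclusion $G\to S_\infty$ is continuous, so $G$ acts continuously on $\{0,1\}^\N$. It preserves the Bernoulli measures. These are extremal, since $G$ contains the finitely supported permutations.

Suppose that the ones of $x$ and of $y$ have densities in $(0,1)$. Let $g$ send the position of the $k$-th one of $x$ to that of the $k$-th one of $y$, and likewise for the zeros. The ratio $g(n)/n$ is bounded away from $0$ and $\infty$, so $g\in G$. By the law of large numbers, one orbit therefore carries all nondegenerate Bernoulli measures.
\end{proof}

The passage to closed subgroups in Theorem~\ref{main} is also needed.

\begin{proposition}
There is a non-archimedean Polish group which contains $S_\infty$ as a closed subgroup and has property (FV).
\end{proposition}

\begin{proof}
Let $G$ be the group of homeomorphisms of $\{0,1\}^\N\times\N$ that are locally of the form $(uw,i)\mapsto(u'w,j)$, for finite words $u,u'$. As a base at the identity, take the pointwise stabilizers $A_K$ of the nonempty compact open sets $K$. This makes $G$ a closed group of permutations of a countable set, namely the set of injections $\{0,1\}^\N\to\{0,1\}^\N\times\N$ which locally replace a prefix. The permutations of the second coordinate form a closed copy of $S_\infty$. By subdividing cylinders, one sees that $G$ acts transitively on the sets $K$.

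Fix $K$, and let $T=\{g:g^{-1}K\subseteq K\}$. For $g\in T$ and $f\in\St(A_K)$ we have $f\circ g\in\St(A_{g^{-1}K})\subseteq\St(A_K)$. The set $T$ generates $G$. Indeed, given $g$, choose $h$ with $hK\supseteq K\cup gK$. Then $h$ and $g^{-1}h$ both lie in $T$.

Lemma~\ref{generation} now gives $E_G\St(A_K)\subseteq\St(G)$ for every compact model. Every open subgroup contains some $A_K$, so~\eqref{goal} holds. We conclude as in the proof of Theorem~\ref{main}.
\end{proof}

Finally, an algebraic assumption can take the place of admissibility.

\begin{proposition}
Every nilpotent Polish group has property (FV). Consequently, every nilpotent group of homeomorphisms of a nonempty compact metrizable space, of any cardinality, has a uniform ergodic decomposition.
\end{proposition}

\begin{proof}
As before we work in a compact model $X$. Let $1=Z_0\le\dots\le Z_m=G$ be the upper central series, whose terms are closed. Given $f\in C(X)$, put $\omega(g)=\|f\circ g-f\|_\infty$, and use the notion of regularity from Lemma~\ref{equi} with $H=G$. We show by induction that $E_{Z_i}f$ has a regular $Z_i$-invariant version $f_i$, starting from $f_0=f$.

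For $z\in Z_{i+1}$ and $g\in G$, the elements $zg$ and $gz$ differ by an element of $Z_i$. So $f_i(zgx)=f_i(gzx)$, and $f_i\circ z$ is regular. Lemma~\ref{equi} then gives $f_{i+1}$. Thus $E_Gf\in\St(G)$, and Proposition~\ref{reduce} applies.

For the last claim, pass to the closure in the homeomorphism group. It is a nilpotent Polish group with the same invariant measures, and such measures exist because nilpotent groups are amenable.
\end{proof}

We do not know whether every solvable Polish group has property (FV).

\end{document}
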